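\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\DM}{\mathbb D^{(\mu )}}
\newcommand{\D}{\mathbb D}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\U}{\mathcal U}
\numberwithin{equation}{section}
\DeclareMathOperator{\R}{Re}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title{Exact Uniqueness and Solvability Classes for Equations of Ultraslow Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about the Cauchy problem for the equation
$$
\left( \DM u\right) (t,x)=\Delta u(t,x),\quad t>0,\ x\in \Rn ,
$$
where $\DM$ is the distributed order derivative with an arbitrary finite measure $\mu$ on $(0,1]$. We give a necessary and sufficient condition on a function $M$ for the bound $|u|\le Ce^{M(|x|)}$ to imply uniqueness. We also prove that non-negative solutions are unique, and we find exactly which initial functions they have and how long they exist.

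The results extend to derivatives with general non-increasing singular kernels. For such kernels we characterize the uniqueness classes common to all elliptic operators with bounded coefficients. If the kernel is completely monotone, we also characterize the uniqueness classes of the Laplacian itself. No scaling condition is imposed on the kernel.
\end{abstract}

\section{INTRODUCTION}

Diffusion with a logarithmically growing mean square displacement is modeled (see \cite{CGSG,MS}) by the Cauchy problem
\begin{equation}\label{main}
\left( \DM_t u\right) (t,x)=\Delta u(t,x),\quad u(0,x)=\varphi (x),\quad x\in \Rn .
\end{equation}
Here $\DM =\int \mathbb D^{(\alpha )}\mu (d\alpha )$ is a mixture of Caputo-Dzhrbashyan derivatives of orders $0<\alpha \le 1$. Its symbol is $\Phi (p)=\int p^\alpha \mu (d\alpha )$.

For the heat equation, the role of growth at infinity is fully understood. Tychonoff \cite{Ty} proved uniqueness under the bound $Ce^{a|x|^2}$. T\"acklind \cite{Ta} showed that a bound $Ce^{|x|h(|x|)}$, with $h$ non-decreasing, implies uniqueness if and only if $\int^\infty dr/h(r)=\infty$. Widder \cite{W} proved that every non-negative solution is the Poisson integral of its initial data.

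A classical theory of the problem \eqref{main} was founded by Kochubei \cite{K08}, for smooth densities $\mu (\alpha )$ with $\mu (1)\ne 0$. He constructed the fundamental solution $Z$, bounded it by $Ce^{-a|x|}$ at infinity, and solved \eqref{main} for locally H\"older data of sub-exponential growth (\cite{K08}, Theorems 4.1 and 5.1). He proved uniqueness for bounded solutions, allowing variable coefficients, and for solutions of sub-exponential growth if $n=1$ (\cite{K08}, Theorems 6.1 and 6.2). Both uniqueness theorems assume that $\DM u(\cdot ,x)\in L_p$ for some $p>1$.

For a single order $\alpha$, the analog of Tychonoff's bound is $\exp (a|x|^{2/(2-\alpha )})$; see \cite{K90,EK,P09}. Pskhu \cite{P16} treated discretely distributed orders in classes of rapidly growing functions. For general kernels, uniqueness has been proved for polynomially bounded solutions \cite{K11} and in Banach space settings \cite{Ch,Sin}. Two-sided estimates of $Z$ were obtained in \cite{CKKW,CK} under scaling conditions on the kernel, with different constants in the upper and lower exponents. To our knowledge, a necessary and sufficient growth condition has not been found even for a single order $\alpha <1$.

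Our purpose is to determine the exact classes. Let $M\ge 0$ be any function on $[0,\infty )$, and put
\begin{equation}\label{h}
h(r)=1+\inf_{s\ge r}\frac{M(s)}s,\quad r>0.
\end{equation}
We prove (Corollary \ref{distr}) that, for every $n$ and every $\mu$, {\it the bound $|u|\le Ce^{M(|x|)}$ implies uniqueness for \eqref{main} if and only if}
\begin{equation}\label{crit}
\int\limits_1^\infty \frac{h(r)\,dr}{\Phi^{-1}(h(r)^2)}=\infty .
\end{equation}
The condition remains sufficient when $\Delta$ is replaced by any, possibly degenerate, elliptic operator with bounded coefficients. Solvability is governed by the function
\begin{equation}\label{I}
I(t,r)=\sup_{p>0}\left( r\sqrt{\Phi (p)}-tp\right) .
\end{equation}
A non-negative solution on $[0,T)$ with a continuous initial function $\varphi \ge 0$ exists if and only if $\int \varphi (x)e^{-I(t,|x|)}dx<\infty$ for all $t<T$, and then it is unique (Theorems \ref{exist} and \ref{widder}).

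For the weights of \cite{K08}, the condition \eqref{crit} reads $\int^\infty dr/(h\log (1+h))=\infty$. Thus $\exp \left( |x|^2(\log \log |x|)^\gamma \right)$ defines a uniqueness class exactly for $\gamma \le 1$. For the same weights,
$$
\log Z(t,x)\sim -\frac{\mu (1)|x|^2}{8t\log |x|},\quad |x|\to \infty ,
$$
and the positive solution with data growing like $\exp (A|x|^2/\log |x|)$ lives for the time $\mu (1)/(8A)$. At spatial infinity, therefore, this ultraslow equation differs from the heat equation only by a logarithm in the exponent.

We work throughout with general non-increasing singular kernels, and the solvability results hold for all of them. If $\Phi$ grows very slowly, a constant factor in $M$ can decide uniqueness, and there are two natural questions. Theorem \ref{tack} describes, for all our kernels, the classes in which uniqueness holds for every operator with bounded coefficients. Theorem \ref{exact} describes the uniqueness classes of $\Delta$ itself for all completely monotone ones, which covers the general fractional calculus of \cite{K11}. Our examples of non-uniqueness are for multiples of $\Delta$. We do not claim necessity for each individual operator with variable coefficients.

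Several of the tools are borrowed. Extremum principles for fractional derivatives are used as in \cite{K90,K08,LY}, and subordination as in \cite{MS,K08,Ch}. The lower bound for $Z$ uses Cram\'er's change of measure (compare \cite{JP}). The iteration over growing balls in Theorem \ref{tack} adapts a standard parabolic argument (see \cite{Gr}). The sufficiency in Theorem \ref{exact} is reduced to a quasi-analyticity theorem of Beurling \cite{Be}.

\section{The Derivative and Its Symbol}

{\bf 2.1. Definitions.} Let $b\ge 0$. Let $k\ge 0$ be a non-increasing right-continuous function on $(0,\infty )$, integrable near the origin, with $k(\infty )=0$. We assume throughout that $b>0$ or $k(0+)=\infty$. Put
$$
(K*w)(t)=bw(t)+\int\limits_0^tk(t-s)w(s)\,ds,\qquad \D w=\frac{d}{dt}K*(w-w(0)).
$$
For a finite measure $\mu \ne 0$ on $(0,1]$, the derivative $\DM$ corresponds to $b=\mu (\{ 1\} )$ and to the completely monotone kernel $k(s)=\int_{(0,1)}s^{-\alpha }\mu (d\alpha )/\Gamma (1-\alpha )$. The letters $C,c$ stand for positive constants which may change from line to line, and a tilde denotes the Laplace transform in $t$.

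With $\nu =-dk$, the symbol of $\D$ is
$$
\Phi (z)=bz+z\widetilde k(z)=bz+\int\limits_0^\infty (1-e^{-zs})\,\nu (ds).
$$
Both $\Phi$ and $\psi =\sqrt\Phi$ are unbounded Bernstein functions \cite{SSV}. They are analytic for $\R z>0$ and continuous for $\R z\ge 0$, and there $|\arg \psi (z)|\le \pi /4$. The concavity of $\Phi$ and the inequality $|1-e^{-zs}|\le \min (2,|z|s)\le 4(1-e^{-|z|s})$ give
\begin{equation}\label{psi}
\psi (\lambda^2p)\le \lambda \psi (p)\quad (\lambda \ge 1,\ p>0),\qquad |\psi (z)|\le 2\psi (|z|)\le C(1+|z|)^{1/2}.
\end{equation}

We denote by $L$ any operator
$$
L=\sum_{i,j=1}^na_{ij}(t,x)\frac{\partial^2}{\partial x_i\partial x_j}+\sum_{j=1}^na_j(t,x)\frac{\partial }{\partial x_j}+a_0(t,x)
$$
with bounded real coefficients and a non-negative definite matrix $(a_{ij})$. A {\it classical solution} of $\D u=Lu$ on $[0,T)$ is a real function $u\in C([0,T)\times \Rn )$ such that, for $t>0$, $\D u$ and the spatial derivatives of order $\le 2$ are continuous and the equation holds. A {\it generalized solution} of the problem
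\begin{equation}\label{cauchy}
\D u=\Delta u,\quad u(0,x)=\varphi (x),
\end{equation}
is a real continuous function with $u(0,\cdot )=\varphi$ such that, for each $t$,
\begin{equation}\label{gen}
(K*(u-\varphi ))(t,\cdot )=\Delta \int\limits_0^tu(s,\cdot )\,ds\quad \text{in }\mathcal D'(\Rn ).
\end{equation}
Classical solutions of \eqref{cauchy} are generalized ones. Mollification in $x$ turns a generalized solution into a classical one. Spatial translations and averaging over the orthogonal group preserve solutions. If $\varphi =0$, so do integration from 0 to $t$ and delay in time, $u$ being extended by zero for $t<0$. If $u=0$ for $t\le t_*$, then $u(t_*+t,x)$ is also a solution.

\medskip
{\bf 2.2. Asymptotic properties.} The function \eqref{I} is finite for $t>0$, $r\ge 0$, non-increasing in $t$ and non-decreasing in $r$. By its definition and \eqref{psi},
\begin{equation}\label{Iprop}
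\begin{gathered}
I(\lambda t,\lambda r)=\lambda I(t,r),\quad I(t/\lambda ,r)\le \lambda I(t,r)\quad (\lambda \ge 1),\\
I(t+t',r+r')\le I(t,r)+I(t',r').
\end{gathered}
\end{equation}

\begin{prop}\label{gap}
We have $\psi''(p)/\psi'(p)\to 0$, as $p\to \infty$. If $0<t<t'$ and $d,N\ge 0$, then
\begin{equation}\label{Igap}
I(t,r-d)\ge I(t',r)+N\log r\quad \text{for all large }r.
\end{equation}
\end{prop}

{\it Proof}. The function $\psi'$ is completely monotone, hence logarithmically convex, so $\psi''/\psi'$ increases to a non-positive limit. A negative limit would make $\psi'$ decay exponentially and $\psi$ bounded. Thus the limit is zero, and $\log \psi'(p)=o(p)$.

By \eqref{psi}, $\psi'$ decreases to zero. For large $r$, the supremum defining $I(t',r)$ is attained where $\psi'(p)=t'/r$. This point $p$ tends to infinity with $r$, and $\log r=o(p)$. Now \eqref{Igap} follows from the inequality $I(t,r-d)\ge I(t',r)+(t'-t)p-d\psi (p)$ and \eqref{psi}. $\qquad \blacksquare$

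\medskip
Suppose that $\mu$ has a continuous density on $[0,1]$ with $\mu (1)>0$. Then $\Phi (p)\sim \mu (1)p/\log p$, as $p\to \infty$, by Laplace's method, and
\begin{equation}\label{Iultra}
I(t,r)\sim \frac{\mu (1)r^2}{8t\log r},\quad r\to \infty .
\end{equation}
Indeed, the expression maximized in \eqref{I} is at most $Cr^{2-\varepsilon /2}$ for $p\le r^{2-\varepsilon }$, and it is negative for $p\ge r^{2+\varepsilon }$. In between, $|\log p-2\log r|\le \varepsilon \log r$, and it remains to maximize $r\sqrt{\mu (1)p/(2\log r)}-tp$.

\medskip
{\bf 2.3. Completely monotone kernels.} The next result is needed only for Theorem \ref{exact}. Put $\chi (y)=\R \psi (iy)$.

\begin{prop}\label{cbf}
Let $k$ be completely monotone.

$\mathrm{(i)}$ The function $\chi$ increases on $[0,\infty )$. For $y\ge 1$, both $\chi (2y)-\chi (y)$ and $\psi (2y)-\psi (y)$ are at least $cy^{-2}$.

$\mathrm{(ii)}$ Let $y>0$, $z=\xi +i\eta$, $0\le \xi \le y$. The difference
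\begin{equation}\label{diff}
\R \psi (z)-\left( 1-\frac\xi y\right) \chi (y)-\frac\xi y\,\psi (y)
\end{equation}
is non-positive if $\xi +|\eta |=y$. It is non-negative if $\xi =y$ or $|\eta |\ge 2y$.
\end{prop}

{\it Proof}. Here $\Phi$ is a complete Bernstein function, and so is its square root (\cite{SSV}, Chapters 6 and 7). Since $\psi (0)=0$ and $\psi (p)=o(p)$ at infinity, this means that
$$
\psi (z)=\int\limits_0^\infty \frac{z}{z+s}\,\sigma (ds),\qquad \chi (y)=\int\limits_0^\infty \frac{y^2}{y^2+s^2}\,\sigma (ds),
$$
with a measure $\sigma \ne 0$ on $(0,\infty )$. The two differences in (i) have the integrands
$$
\frac{3y^2s^2}{(4y^2+s^2)(y^2+s^2)},\qquad \frac{ys}{(2y+s)(y+s)}.
$$
Each is at least $y^{-2}$ times its value at $y=1$, which proves (i).

In (ii) we may take $y=1$, after rescaling $z$ and $s$. The integrand of \eqref{diff} is then
$$
\R \frac z{z+s}-\frac{1-\xi }{1+s^2}-\frac\xi{1+s}=\frac{sP(s)}{(1+s)(1+s^2)|z+s|^2},
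$$
$$
P(s)=\left[ \eta^2-(1-\xi )^2\right] s^2+(1-\xi )\left( |z|^2-1-2\xi \right) s+\xi \left( |z|^2-1\right) .
$$
All three coefficients of $P$ are non-positive if $\xi +|\eta |=1$. All are non-negative if $\xi =1$ or $|\eta |\ge 2$. $\qquad \blacksquare$

\medskip
{\bf 2.4. Comparison of solutions.} Write $\D_0w=\D w+k(t)w(0)$. For $p>0$,
\begin{equation}\label{exp}
\D_0e^{pt}=\Phi (p)e^{pt}+k(t)-p\int\limits_t^\infty k(s)e^{-p(s-t)}ds\ge \Phi (p)e^{pt}.
\end{equation}

\begin{lem}\label{comp}
Let $w$ be continuous for $0\le t\le \tau$, $|x|\le R$. For $0<t\le \tau$, $|x|<R$, let $w$ be of class $C^2$ in $x$, let $\D w$ be continuous in $t$, and let $\D_0w\le Lw$. If $w\le 0$ for $t=0$ and for $|x|=R$, then $w\le 0$ everywhere.
\end{lem}

{\it Proof}. We first consider functions of $t$ alone. If $f\in C^1[0,t]$, $f(0)=0$, and $f$ is maximal at $t$, then
\begin{equation}\label{march}
\D f(t)=bf'(t)+k(t)f(t)+\int\limits_{(0,t]}[f(t)-f(t-s)]\,\nu (ds)\ge k(t)f(t).
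\end{equation}
Now let $v\in C[0,t_0]$, $\D v\in C(0,t_0]$ and $v\le v(t_0)=0$. We claim that $\D_0v(t_0)\ge 0$. For $\delta >0$, the function $f=v-v(0)+\delta t$ has a strict maximum at $t_0$. Extend it by zero for $t<0$, and let $f_\varepsilon =\rho_\varepsilon *f$, where $\rho_\varepsilon$ is a mollifier supported in $(0,\varepsilon )$. The maximum points of $f_\varepsilon$ on $[0,t_0]$ tend to $t_0$, and $\D f_\varepsilon =\rho_\varepsilon *\D f$ near $t_0$. Applying \eqref{march} at these points, we get $\D f(t_0)\ge k(t_0)f(t_0)$ in the limit. The claim follows as $\delta \to 0$.

Choose $q>0$ with $\Phi (q)>\sup a_0$. Suppose that $m=\max e^{-qt}w>0$. The maximum is attained at a point $(t_0,x_0)$ with $t_0>0$, $|x_0|<R$. The function $v=w-me^{qt}$ is non-positive and vanishes there, so $\D_0v\ge 0\ge Lv$ at this point. But \eqref{exp} gives $\D_0v-Lv\le -m(\Phi (q)-a_0)e^{qt}<0$, a contradiction. $\qquad \blacksquare$

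\medskip
By mollification in $x$ we obtain the {\it maximum principle} for generalized solutions of \eqref{cauchy}: the maximum over a cylinder is attained on its bottom or on its lateral surface.

Let $\Lambda (\zeta )$ be the mean value of $e^{\zeta x_1}$ over the unit sphere of $\Rn$. Then $\Lambda (0)=1$ and $\Delta \Lambda (\zeta |x|)=\zeta^2\Lambda (\zeta |x|)$. Up to a factor $\mathrm{const}\cdot \zeta^{1-n/2}$, $\Lambda$ is the modified Bessel function of order $\frac n2-1$. Hence its zeros are purely imaginary, and $\Lambda (\zeta )\sim c\zeta^{(1-n)/2}e^\zeta$ at infinity in the sector $|\arg \zeta |\le \pi /4$; see \cite{Ol}. In this sector, for $R\ge 1$,
\begin{equation}\label{bessel}
c(1+|\zeta |)^{-n}e^{\R \zeta }\le |\Lambda (\zeta )|\le e^{\R \zeta },\qquad |\Lambda (R\zeta )|\ge cR^{-n}e^{(R-1)\R \zeta }.
\end{equation}

\begin{lem}\label{center}
If $w$ is a generalized solution of \eqref{cauchy} with $\varphi =0$, then for $R\ge 1$
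$$
|w(t,x_0)|\le CR^ne^{-I(t,R-1)}\max \{ |w(s,x)|:\ s\le t,\ |x-x_0|=R\} ,
$$
where $C$ depends only on $n$.
\end{lem}

{\it Proof}. We may assume that $w$ is classical and $x_0=0$. Let $m$ be the maximum on the right. By \eqref{exp} and Lemma \ref{comp},
$$
|w(s,x)|\le me^{ps}\frac{\Lambda (\psi (p)|x|)}{\Lambda (\psi (p)R)},\quad s\le t,\ |x|\le R,\ p>0.
$$
Set $(s,x)=(t,0)$, use \eqref{bessel}, and minimize over $p$. $\qquad \blacksquare$

\section{The Fundamental Solution}

{\bf 3.1. Subordination.} Let $S_s$ be the subordinator with $\mathbf Ee^{-pS_s}=e^{-s\Phi (p)}$. It is strictly increasing, because $\Phi$ is unbounded. Its inverse $\tau_t=\inf \{ s:S_s>t\}$ is continuous and non-decreasing, $\tau_0=0$, and $\tau_t>s$ if and only if $S_s<t$. It follows that
\begin{equation}\label{sub}
\int\limits_0^\infty e^{-pt}\mathbf Ef(\tau_t)\,dt=\frac{\Phi (p)}p\int\limits_0^\infty e^{-s\Phi (p)}f(s)\,ds
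\end{equation}
whenever the right-hand side converges absolutely. Also
$$
\mathbf P(\tau_t\le s)=\mathbf P(S_s\ge t)\le 2\mathbf E\left( 1-e^{-S_s/t}\right) \le 2s\Phi (1/t),
$$
so that
\begin{equation}\label{neg}
\mathbf E\tau_t^{-\beta }\le C_\beta \Phi (1/t)^\beta \le C(1+t^{-\beta }),\quad 0<\beta <1.
\end{equation}

Let $G(s,x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$, and define
$$
Z(t,x)=\mathbf EG(\tau_t,x),\quad t>0,\ x\ne 0.
$$
By \eqref{sub}, this agrees with the subordination formula (4.23) of \cite{K08}. The function $Z(t,\cdot )$ is a probability density, smooth for $x\ne 0$, radial and decreasing in $|x|$. We write $Z(t,r)$ and $G(s,r)$ for the values at $|x|=r$.

For $r>0$, put $Q(t,r)=\int_{|x_1|>r}Z(t,x)\,dx$. This function is continuous and non-decreasing in $t$, and $Q(0+,r)=0$. In one dimension, the Laplace transform of the heat kernel at the point $\psi^2$ is $e^{-\psi |x_1|}/(2\psi )$. Therefore \eqref{sub} gives
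\begin{equation}\label{Q}
\int\limits_0^\infty e^{-pt}\,d_tQ(t,r)=e^{-r\psi (p)},\qquad \text{whence}\quad Q(t,r)\le e^{-I(t,r)}.
\end{equation}

\medskip
{\bf 3.2. Behavior at spatial infinity.}

\begin{teo}\label{kernel}
Let $0<t_1<t<t_2$. For all sufficiently large $|x|$,
\begin{gather}
|D_x^mZ(s,x)|\le e^{-I(t_2,|x|)},\quad 0<s\le t,\ |m|\le 2,\label{up}\\
Z(t,x)\ge e^{-I(t_1,|x|)}.\label{low}
\end{gather}
In particular, $\log Z(t,x)\sim -I(t,|x|)$, as $|x|\to \infty$.
\end{teo}

{\it Proof}. Let $r=|x|>2$. Since $G(s,r-1)\ge e^{r/4s}G(s,r)$, we have
$$
|D_x^mG(s,x)|\le C(1+r/s)^2G(s,r)\le CG(s,r-1)
$$
for all $s>0$. Hence $|D_x^mZ(s,x)|\le CZ(s,r-1)$. The set $\{ \xi :|\xi |<r-1,\ \xi_1>r-2\}$ contains a ball of radius $1/2$, so for $s\le t$
$$
Z(s,r-1)\le CQ(s,r-2)\le Ce^{-I(t,r-2)}.
$$
Together with \eqref{Igap}, this gives \eqref{up}.

Fix $t_1<t'<t''<t$, and for large $r$ define $p$ by $r\psi'(p)=t''$. By \eqref{Q}, $e^{r\psi (p)-ps}d_sQ(s,r)$ is a probability measure with mean $t''$ and variance $-t''\psi''(p)/\psi'(p)$. The variance tends to zero as $r\to \infty$, by Proposition \ref{gap}. So the interval $(t',t)$ has mass at least $1/2$ for large $r$, and
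$$
Q(t,r)\ge \tfrac12e^{-r\psi (p)+pt'}\ge \tfrac12e^{-I(t',r)}.
$$
Let $\lambda =t/t'>1$. Split the set $\{ |x_1|>r\}$ into its parts inside and outside the cube $[-\lambda r,\lambda r]^n$. By \eqref{Q} and \eqref{Iprop},
$$
Q(t,r)\le (2\lambda r)^nZ(t,r)+nQ(t,\lambda r)\le (2\lambda r)^nZ(t,r)+ne^{-\lambda I(t',r)}.
$$
As $I(t',r)\to \infty$, we find that $Z(t,r)\ge cr^{-n}e^{-I(t',r)}$ for large $r$. Now \eqref{Igap} gives \eqref{low}. The last assertion follows because $tI(t,r)$ is non-decreasing in $t$, by \eqref{Iprop}. $\qquad \blacksquare$

\section{The Cauchy Problem}

{\bf 4.1. Existence.} For $\varphi \in C(\Rn )$, let $T(\varphi )\in [0,\infty ]$ be the supremum of those $t>0$ for which
$$
\int\limits_{\Rn}|\varphi (\xi )|e^{-I(t,|\xi |)}d\xi <\infty ,
$$
with $T(\varphi )=0$ if there are none.

\begin{teo}\label{exist}
$\mathrm{(i)}$ The function
\begin{equation}\label{poisson}
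u(t,x)=\int\limits_{\Rn}Z(t,x-\xi )\varphi (\xi )\,d\xi ,\quad u(0,x)=\varphi (x),
\end{equation}
is a generalized solution of \eqref{cauchy} on $[0,T(\varphi ))$. It is classical if $\varphi$ is locally H\"older continuous.

$\mathrm{(ii)}$ If $t>T(\varphi )$, then the integral in \eqref{poisson} converges absolutely for no $x$.

$\mathrm{(iii)}$ If $|\varphi (x)|\le Ce^{I(T,|x|)}$, then $T(\varphi )\ge T$. In this case \eqref{poisson} is the only generalized solution on $[0,T)$ which satisfies, on each interval $[0,T']$ with $T'<T$, a bound $|u|\le Ce^{I(\delta ,|x|)}$ with some $C,\delta >0$.
\end{teo}

{\it Proof}. (i) First let $\varphi$ have compact support, and put $v(s,\cdot )=G(s,\cdot )*\varphi$. Then $u(t,x)=\mathbf Ev(\tau_t,x)$ is bounded and continuous on $[0,\infty )\times \Rn$. If $\varphi$ is H\"older continuous with an exponent $\gamma \in (0,1)$, then $|D_x^mv|\le Cs^{(\gamma -|m|)/2}$ for $|m|=1,2$. By \eqref{neg}, the monotonicity of $\tau_t$ and dominated convergence, the derivatives $D_x^mu=\mathbf ED_x^mv(\tau_t,x)$ are continuous for $t>0$ and integrable near $t=0$. Apply \eqref{sub} to $\Delta v=\partial v/\partial s$ and integrate by parts. The result is
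$$
\widetilde{\Delta u}(p,x)=\Phi (p)\left[ \widetilde u(p,x)-p^{-1}\varphi (x)\right] .
$$
Dividing by $p$ and inverting the transform, we get $K*(u-\varphi )=\int_0^t\Delta u\,ds$. Thus $u$ is a classical solution. If $\varphi$ is only continuous, \eqref{gen} follows by uniform approximation.

In the general case let $\varphi_j=\rho_j\varphi$, where $\rho_j\in C_0^\infty (\Rn )$, $0\le \rho_j\le 1$, and $\rho_j=1$ for $|x|\le j$. Let $u_j$ be the corresponding solutions. Fix $t<t'<T(\varphi )$ and $d>0$. By \eqref{up} and \eqref{Igap}, for large $j$ and all $l>j$,
$$
|D_x^m(u_l-u_j)(s,x)|\le \int\limits_{|\xi |\ge j}|\varphi (\xi )|e^{-I(t',|\xi |)}d\xi ,\quad s\le t,\ |x|\le d,\ |m|\le 2.
$$
The right-hand side tends to zero. So $u_j\to u$ locally uniformly, and \eqref{gen} passes to the limit. In the H\"older case, the spatial derivatives and $\D u_j=\Delta u_j$ also converge locally uniformly for $t>0$, so $u$ is classical.

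(ii) Let $T(\varphi )<t_0<t$. By \eqref{low} and \eqref{Igap}, $Z(t,x-\xi )\ge e^{-I(t_0,|\xi |)}$ for large $|\xi |$.

(iii) The inequality $T(\varphi )\ge T$ follows from \eqref{Igap} with $N=n+1$. For $t\le T-2\delta$, the subadditivity in \eqref{Iprop} gives
$$
|u(t,x)|\le Ce^{I(\delta ,|x|)}\int\limits_{\Rn}Z(t,\xi )e^{I(T-\delta ,|\xi |)}d\xi .
$$
The last integral is bounded uniformly in $t$, by \eqref{up} and \eqref{Igap}.

Let $w$ be a solution with zero initial function and $|w|\le Ce^{I(\delta ,|x|)}$ on $[0,T']$. For $t<\min (\delta ,T')$, Lemma \ref{center} and \eqref{Igap} yield
$$
|w(t,x_0)|\le CR^ne^{I(\delta ,R+|x_0|)-I(t,R-1)}\to 0,\quad R\to \infty .
$$
After finitely many shifts in time we obtain $w=0$ on $[0,T']$. $\qquad \blacksquare$

\medskip
{\bf 4.2. Non-negative solutions.} The next theorem needs no growth assumption. It shows that neither the class of data nor the time interval in Theorem \ref{exist}(i) can be enlarged for non-negative solutions.

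\begin{teo}\label{widder}
Let $u\ge 0$ be a generalized solution of \eqref{cauchy} on $[0,T)$. Then $T\le T(\varphi )$, and $u$ is given by \eqref{poisson}.
\end{teo}

{\it Proof}. Let $u_j$ be as in the preceding proof. By \eqref{up}, $u_j\to 0$ as $|x|\to \infty$, uniformly on bounded time intervals. The maximum principle on large cylinders gives $u_j\le u$. By Fatou's lemma, the integral in \eqref{poisson} does not exceed $u$. Hence $T\le T(\varphi )$, by Theorem \ref{exist}(ii). The difference $w$ between $u$ and this integral is a non-negative solution with zero initial function.

Mollify $w$ in $x$ with a non-negative kernel, integrate it from 0 to $t$, move an arbitrary point to the origin, and average over the orthogonal group. We obtain a classical solution $W\ge 0$ which is radial, non-decreasing in time, and zero at the initial moment. Fix $0<t<t'$ with $t+t'<T$. Let $W_R$ be the value of $W(t,x)$ for $|x|=R$. By Lemma \ref{center},
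\begin{equation}\label{Wup}
W(t,0)\le CR^ne^{-I(t,R-1)}W_R.
\end{equation}

To bound $W_R$, fix a smooth function $\rho \not\equiv 0$, $0\le \rho \le 1$, supported in a ball of radius $1/4$. Let $\rho^R$ be a translate of $\rho$ supported in $\{ R<|\xi |<R+1\}$. Put $V(s,\cdot )=Z(s-t,\cdot )*\rho^R$ for $s>t$, and $V=0$ for $s\le t$. For $|x|\le R$, the function $V$ and its spatial derivatives tend to zero as $s\downarrow t$. So $V$ is a classical solution in this ball, and $0\le V\le 1$. On the sphere $|x|=R$ we have $W_RV\le W$, because $W$ is non-negative and non-decreasing in time. Lemma \ref{comp} gives
$$
W(t+t',0)\ge W_RV(t+t',0)\ge cW_RZ(t',R+1).
$$
Let $t<t''<t'$. By \eqref{Wup}, \eqref{low} and \eqref{Igap},
$$
W(t,0)\le CR^ne^{I(t'',R+1)-I(t,R-1)}W(t+t',0)\to 0,\quad R\to \infty .
$$
Thus $w=0$ for $t<T/2$. Shifting in time and repeating the argument, we get $w=0$ on $[0,T)$. $\qquad \blacksquare$

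\section{Uniqueness Theorems}

Fix $0<T<\infty$ and an arbitrary function $M:[0,\infty )\to [0,\infty )$. Let $\U (M)$ be the set of functions on $[0,T)\times \Rn$ such that $|u(t,x)|\le C_{T'}e^{M(|x|)}$ for $t\le T'$, for each $T'<T$. It is a {\it uniqueness class} for an equation if it contains no non-zero solution with $u(0,x)=0$.

\medskip
{\bf 5.1. Solutions with zero initial data.} Let $\kappa ,R>0$. Let $F$ be analytic for $\R z>0$, continuous for $\R z\ge 0$, and real for $z>0$. Suppose that $F(z)e^{R\psi (z)/\kappa }$ decays in this half-plane faster than any power of $|z|$. Then
\begin{equation}\label{null}
u(t,x)=\frac1{2\pi i}\int\limits_{-i\infty }^{i\infty }e^{zt}F(z)\Lambda \left( |x|\psi (z)/\kappa \right) dz
\end{equation}
is a real smooth function for $t\in \mathbb R$, $|x|\le R$, with bounded derivatives. By Cauchy's theorem, $u=0$ for $t\le 0$, and $\widetilde u(p,x)=F(p)\Lambda (|x|\psi (p)/\kappa )$. The Laplace transform of $\D u=K*\partial u/\partial t$ is $\Phi \widetilde u=\kappa^2\Delta \widetilde u$. Therefore $\D u=\kappa^2\Delta u$.

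\begin{lem}\label{major}
Let $\omega \ge 0$ be non-decreasing on $[0,\infty )$, with $\int_1^\infty \omega (y)y^{-2}dy<\infty$. There is a function $F$ with
\begin{equation}\label{F}
|F(z)|\le \exp \left( -\omega (|z|)-\tfrac12|z|^{2/3}\right) ,\quad \R z\ge 0,
\end{equation}
such that, for every $\kappa >0$, \eqref{null} is a smooth solution of $\D u=\kappa^2\Delta u$ for all $x\in \Rn$. This solution is zero for $t\le 0$, and it does not vanish identically on any strip $0<t<\varepsilon$.
\end{lem}

{\it Proof}. Put $F=e^{-\Psi }$, where
$$
\Psi (z)=z^{2/3}+\omega (1)+2\sum_{j=0}^\infty \omega (2^{j+1})\frac z{z+2^j}.
$$
Since $\sum 2^{-j}\omega (2^{j+1})<\infty$, the series converges locally uniformly for $\R z\ge 0$, and $\Psi (p)=o(p)$, as $p\to +\infty$. The real part of $z/(z+2^j)$ is non-negative, and it is at least $1/2$ if $|z|\ge 2^j$. This gives \eqref{F}. By \eqref{psi}, the construction \eqref{null} applies for every $R$. If $u(t,0)$ vanished on $(0,\varepsilon )$, we would have $F(p)=O(e^{-\varepsilon p})$, contradicting $\Psi (p)=o(p)$. $\qquad \blacksquare$

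\medskip
{\bf 5.2. Operators with bounded coefficients.} With $h$ defined by \eqref{h}, put
$$
J(a)=\int\limits_0^\infty \frac{h(r)\,dr}{\psi^{-1}(ah(r))},\quad a>0.
$$
The integrand is bounded near $r=0$.

\begin{teo}\label{tack}
The set $\U (M)$ is a uniqueness class for classical solutions of $\D u=Lu$, for every $L$, if and only if $J(a)=\infty$ for all $a>0$. More precisely:

$\mathrm{(i)}$ Let $J(a)=\infty$ for all $a>0$. If a classical solution satisfies $u(0,x)\le 0$, and $u\le C_{T'}e^{M(|x|)}$ on $[0,T']$ for each $T'<T$, then $u\le 0$.

$\mathrm{(ii)}$ If $J(a)<\infty$ and $\kappa \ge 4a$, then the equation $\D u=\kappa^2\Delta u$ has a non-zero $C^\infty$ solution in $\U (M)$ with $u(0,x)=0$.
\end{teo}

{\it Proof}. (i) Fix $0<t_0<T$ and $C_0>0$ such that $u\le C_0e^{M(|x|)}$ for $t\le t_0$. Choose $q>0$ with $\Phi (q)\ge \sup a_0$. Write $\langle x\rangle =(1+|x|^2)^{1/2}$, and choose $A>0$ such that
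$$
Le^{\lambda \langle x\rangle }\le A^2\lambda^2e^{\lambda \langle x\rangle }\quad \text{for all }\lambda \ge 1.
$$
Let $m(t,R)$ be the maximum of $e^{-qs}\max (u(s,x),0)$ over $0\le s\le t$, $|x|\le R$. We set $m(t,R)=0$ for $t\le 0$.

For $R\ge 4$ put
$$
H=H(R)=1+\frac{M(R)}R,\qquad p=\psi^{-1}(12AH),\qquad \delta =\delta (R)=\frac{RH}p.
$$
Given $0<t\le t_0$, consider the comparison function
$$
W(s,x)=m(t-\delta ,R)e^{qs}+C_0\exp \left\{ RH+p(s-t+\delta )+12H(\langle x\rangle -R)\right\} .
$$
By \eqref{exp}, $\D_0W\ge LW$. Also $\D_0u\le \D u=Lu$, and $u\le W$ for $s=0$. On the sphere $|x|=R$, the first term of $W$ dominates $u$ for $s\le t-\delta$, and the second does so for $t-\delta \le s\le t$. By Lemma \ref{comp}, $u\le W$ for $s\le t$, $|x|\le R$. If $|x|\le R/2$, then $\langle x\rangle -R\le -R/4$, so the second term is at most $C_0e^{2RH-3RH}\le C_0e^{-R}$. Hence
\begin{equation}\label{step}
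m(t,R/2)\le m(t-\delta (R),R)+C_0e^{-R},\quad t\le t_0.
\end{equation}

Take any $R_0\ge 2$. Since $h(r)=\inf_{s\ge r}H(s)$, we can choose successively $R_{j+1}\ge 2R_j$ with $H(R_{j+1})\le 2h(2R_j)$. The function $\theta (\lambda )=\lambda /\psi^{-1}(\lambda )$ is non-increasing, because $\psi$ is concave and $\psi (0)=0$. As $h$ is non-decreasing,
$$
\int\limits_{2R_j}^{2R_{j+1}}\theta (24Ah(r))\,dr\le 2R_{j+1}\theta (12AH(R_{j+1}))=24A\delta (R_{j+1}).
$$
Since $J(24A)=\infty$, we have $\delta (R_1)+\dots +\delta (R_N)\ge t_0$ for some $N$. Using \eqref{step} $N$ times, we get
$$
m(t_0,R_0)\le C_0\sum_{j=1}^\infty e^{-2^jR_0}.
$$
The left-hand side is non-decreasing in $R_0$, and the right-hand side tends to zero as $R_0\to \infty$. Thus $u\le 0$. Applying this to $\pm u$ gives uniqueness.

(ii) Put $p(r)=\psi^{-1}(ah(r))$ and
$$
\omega (y)=\int\limits_0^\infty \left( a^{-1}\psi (y)-h(r)\right)_+dr.
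$$
The integrand vanishes for $y\le p(r)$. By \eqref{psi}, it is at most $h(r)\sqrt{y/p(r)}$ for $y>p(r)$. By Fubini's theorem, $\int_0^\infty \omega (y)y^{-2}dy\le 2J(a)$. Being non-decreasing, $\omega$ is finite, and Lemma \ref{major} applies.

The definition of $\omega$ gives $r\psi (y)/a\le rh(r)+\omega (y)$. Since $J(a)<\infty$, the function $h$ is unbounded. So $M(r)\ge r$ for large $r$, and $rh(r)\le r+M(r)\le 2M(r)+C$ for all $r$. By \eqref{psi},
$$
\frac{r|\psi (z)|}\kappa \le \frac{r\psi (|z|)}{2a}\le M(r)+C+\omega (|z|).
$$
Now \eqref{bessel} and \eqref{F} show that the solution \eqref{null} satisfies $|u|\le Ce^{M(|x|)}$. $\qquad \blacksquare$

\begin{cor}\label{distr}
Let $\D =\DM$, where $\mu \ne 0$ is any finite measure on $(0,1]$. If \eqref{crit} holds, then $\U (M)$ is a uniqueness class for classical solutions of $\DM u=Lu$, for every $L$. If \eqref{crit} fails, then the problem \eqref{main} with $\varphi =0$ has a non-zero $C^\infty$ solution in $\U (M)$.
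\end{cor}

{\it Proof}. Choose $\alpha_0>0$ such that $[\alpha_0,1]$ carries at least half of the mass of $\mu$. For $p\ge 1$ this interval contributes at least half of $\Phi (p)$. Hence $\Phi (\lambda p)\ge \frac12\lambda^{\alpha_0}\Phi (p)$ for $p,\lambda \ge 1$. It follows that $\psi^{-1}(2s)/\psi^{-1}(s)$ is bounded on each half-line $s\ge s_0>0$. So the integrals $J(a)$ are all finite or all infinite, and the second case is \eqref{crit}. It remains to apply Theorem \ref{tack}, with $a=1/4$ and $\kappa =1$ in part (ii). $\qquad \blacksquare$

\medskip
If $\mu$ has a continuous density with $\mu (1)>0$, then $\Phi^{-1}(h^2)\asymp h^2\log (1+h)$ for $h\ge 1$. This gives the form of the criterion stated in the Introduction. For a single order $\alpha$, or a finite sum of derivatives with the highest order $\alpha$, the criterion is $\int^\infty h(r)^{1-2/\alpha }dr=\infty$. In that case a function equal to $r^{2/(2-\alpha )}(\log r)^\gamma$ for large $r$ defines a uniqueness class if and only if $\gamma \le \alpha /(2-\alpha )$.

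\medskip
{\bf 5.3. The Laplacian.} For a slowly growing symbol, $J(a)$ can be finite for some $a$ and infinite for others. Theorem \ref{tack} may then leave the case $L=\Delta$ undecided. We settle this case for all completely monotone kernels. Put
$$
\Omega (y,r)=\min \{ r\chi (y),\ r\psi (y)+y\} -M(r),\qquad \Omega (y)=\sup_{r\ge 0}\Omega (y,r)_+,
$$
where $\chi (y)=\R \psi (iy)$, as before. By Proposition \ref{cbf}, $\Omega (y)$ is a non-decreasing function with values in $[0,\infty ]$.

We will use the following theorem of Beurling (\cite{Be}, pp.~396--403; see also \cite{BNS}, Sect.~6.1). {\it Let $f$ be continuous on a compact interval, and let $E_N(f)$ be the error of its best uniform approximation by polynomials of degree at most $N$. If $\sum_{N\ge 1}N^{-2}\log^+(1/E_N(f))=\infty$ and $f$ vanishes on a set of positive measure, then $f\equiv 0$.}

\begin{teo}\label{exact}
Let $k$ be completely monotone. The set $\U (M)$ is a uniqueness class for generalized solutions of \eqref{cauchy} if and only if
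\begin{equation}\label{Omega}
\int\limits_1^\infty \frac{\Omega (y)}{y^2}\,dy=\infty .
\end{equation}
If \eqref{Omega} fails, uniqueness fails already for $C^\infty$ solutions.
\end{teo}

{\it Proof}. Throughout the proof $z=\xi +i\eta$.

Suppose that the integral in \eqref{Omega} converges. Let $u$ be the solution from Lemma \ref{major}, with $\omega (y)=\Omega (2y)$ and $\kappa =1$. Fix $x$, and let $r=|x|$. Let $y_0$ be the largest $y\ge 0$ such that $r\chi (y)\ge r\psi (y)+y$; it exists by \eqref{psi}. At $y_0$ we have equality, so
$$
r\chi (y)\le M(r)+\Omega (y)\quad \text{for all }y\ge y_0.
$$
If $y_0>0$, replace the segment $[-iy_0,iy_0]$ in \eqref{null} by the broken line $\xi +|\eta |=y_0$, $\xi \ge 0$. On this line $y_0\le 2|z|$, and by Proposition \ref{cbf}(ii),
$$
\xi +r\R \psi (z)\le \left( 1-\frac\xi{y_0}\right) r\chi (y_0)+\frac\xi{y_0}(r\psi (y_0)+y_0)=r\chi (y_0).
$$
Thus $\xi +r\R \psi (z)\le M(r)+\Omega (2|z|)$ on the whole contour. For $0\le t\le 1$, \eqref{bessel} and \eqref{F} give
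$$
|u(t,x)|\le e^{M(r)}\int e^{-|z|^{2/3}/2}|dz|\le Ce^{M(r)},
$$
with $C$ independent of $y_0$. This proves non-uniqueness for $T\le 1$. If $T>1$, we delay $u$ by the time $T-1$.

Conversely, assume \eqref{Omega}. Let $u\in \U (M)$ be a generalized solution with $\varphi =0$, and let $0<T_1<T_2<T$. By the maximum principle,
\begin{equation}\label{ball}
|u(t,x)|\le Ce^{M(r)}\quad \text{for }t\le T_2,\ |x|\le r,\ r>0.
\end{equation}
Extend $u$ by zero for $t<0$, and convolve it with a mollifier supported in $\{ 0<t<1,\ |x|<1\}$. Fix $x_0$, and let $U(t,x)$ be the mean value of the result over the sphere of radius $|x|$ centered at $x_0$. Then $U$ is a smooth radial solution, equal to zero for $t\le 0$. Since the mollifier, $x_0$ and $T_1$ are arbitrary, it suffices to prove that $f(t)=U(t,0)$ vanishes on $[-T_1,T_1]$. The constants below do not depend on $r$, $y$ or $N$.

Put $d=|x_0|+1$. Let $r\ge d+1$ and $R=r-d$. Let $g(t)$ be the value of $U(t,x)$ for $|x|=R$, multiplied by a fixed smooth function equal to 1 for $t\le T_1$ and to 0 for $t\ge T_2$. Then $\widetilde g$ decays faster than any power for $\R z\ge 0$. By \eqref{ball}, $|g|+|g''|\le Ce^{M(r)}$, so that $|\widetilde g(z)|\le Ce^{M(r)}(1+|z|)^{-2}$. By \eqref{bessel}, we may use \eqref{null} with $\kappa =1$ and
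$$
F(z)=\frac{\widetilde g(z)}{\Lambda (R\psi (z))}.
$$
This gives a solution in the ball $|x|\le R$ with the boundary value $g$. By Lemma \ref{comp}, it coincides with $U$ for $t\le T_1$. Hence
\begin{equation}\label{frep}
f(t)=\frac1{2\pi i}\int\limits_{-i\infty }^{i\infty }e^{zt}F(z)\,dz,\quad t\le T_1,
\end{equation}
and by \eqref{bessel},
$$
|F(z)|\le C(1+|z|)^{-2}r^n\exp \left\{ M(r)-(r-d-1)\R \psi (z)\right\} .
$$

Let $y\ge 1$. In \eqref{frep}, replace the segment $[-4iy,4iy]$ by the other three sides of the rectangle $0\le \xi \le 2y$, $|\eta |\le 4y$. Apply part (ii) of Proposition \ref{cbf} with $2y$ in place of $y$, and then part (i). On the whole contour we get
$$
\R \psi (z)\ge \left( 1-\frac\xi{2y}\right) \chi (y)+\frac\xi{2y}\,\psi (y)+cy^{-2}.
$$
The right-hand side is at most $C\sqrt y$. So, by the definition of $\Omega (y,r)$,
$$
(r-d-1)\R \psi (z)\ge M(r)+\Omega (y,r)-\frac\xi2+cry^{-2}-C\sqrt y.
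$$
Since $r^ne^{-cr/y^2}\le Cy^{2n}$, we have on the contour
\begin{equation}\label{Fest}
|F(z)|\le (1+|z|)^{-2}\exp \left\{ \xi -\Omega (y,r)+C\sqrt y\right\} .
\end{equation}

Let $B=5eT_1+2$. For an integer $N\ge B$, take $y=N/B$. On the three sides of the rectangle $|z|\le 5y$. There, for $|t|\le T_1$, the function $e^{zt}$ differs from its Taylor polynomial of degree $N$ by at most
$$
\sum_{j>N}\frac{|zt|^j}{j!}\le e^{e|zt|-N}\le e^{-2y}\le e^{-\xi }.
$$
Replace $e^{zt}$ by this polynomial on the three sides, and omit the two rays, where $\xi =0$. The integral becomes a polynomial in $t$ of degree at most $N$. By \eqref{Fest}, on the interval $[-T_1,T_1]$,
$$
E_N(f)\le \exp \left\{ C\sqrt y-\Omega (y,r)\right\} .
$$
With a larger $C$ this also holds for $r<d+1$, because then $\Omega (y,r)\le (d+1)\chi (y)$, while $E_N(f)\le \max |f|$. Optimizing over $r$, we obtain
$$
E_N(f)\le \exp \left\{ C\sqrt N-\Omega (N/B)\right\} .
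$$
By \eqref{Omega} and the monotonicity of $\Omega$, the series in Beurling's theorem diverges. Since $f=0$ on $[-T_1,0]$, we conclude that $f=0$ on $[-T_1,T_1]$. $\qquad \blacksquare$

\medskip
As an example, take $b=0$ and $k(s)=\int_s^\infty v^{-1}e^{-v}dv$, so that $\Phi (p)=\log (1+p)$. Both $\chi (y)^2$ and $\psi (y)^2$ equal $\log y+o(1)$ at infinity. Let $M(r)=\gamma r\sqrt{\log^+r}$, $\gamma >0$. Then $\sup_r(\lambda r-M(r))\asymp \lambda^{-1}e^{\lambda^2/\gamma^2}$ for large $\lambda$, whence $\Omega (y)\asymp y^{1/\gamma^2}(\log y)^{-1/2}$. Thus $\U (M)$ is a uniqueness class for \eqref{cauchy} if and only if $\gamma \le 1$, in every dimension.

\end{document}
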